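# Monte Carlo procedures for Ising spins with S > ½: exact stationary states and a proof of order at non-zero temperature on the antiferromagnetic triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

Poulton, Bentham, George and Gehring compared a correct and an incorrect Monte Carlo procedure for spin-$S$ Ising models using rate equations at infinite temperature. We give the distribution sampled by the incorrect procedure at every temperature, for Glauber dynamics with any $S$ and for Kawasaki dynamics with $S=1$. For Kawasaki dynamics with $S\ge 3/2$ it has no detailed balance at all. Our main result is a proof that the triangular antiferromagnet has a phase transition at non-zero temperature for every $S\ge6$, and three-sublattice magnetic order for every $S\ge8$. For the incorrect Glauber procedure the same holds for $S\ge7/2$ and $S\ge9/2$. We also find the conservation laws that freeze Kawasaki dynamics on this lattice.

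## 1. Introduction

A simulation of Ising spins with $S>\frac12$ needs a rule for the values $m=\pm S$, which can change in one direction only. Poulton et al. [1] showed that a natural rule gives the wrong spin probabilities at infinite temperature. They studied finite temperatures numerically, for $S=1$. The error comes from an asymmetric proposal, whose general treatment is due to Hastings [2]. A related error for $S=\frac12$ is described in [3].

The weights of the spin states matter most on the antiferromagnetic triangular lattice, where any order is produced by entropy. There is no order for $S=\frac12$ [4]. Nagai, Miyashita and Horiguchi [5] found that for large $S$ the ground states order, with sublattices at $+S$ and $-S$ and a third left free. Their Peierls argument applies at $T=0$ and bounds the critical spin by about 62 (see the summary in [6]). Numerical work places the critical spin near 3, and the behaviour at $T>0$ has been predicted from an effective interface theory [7,8]. We know of no earlier proof of order at $T>0$ for any finite $S$.

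We prove that there is a transition at $T>0$ for $S\ge6$. The proof is a Peierls argument based on a chessboard estimate [9], applied directly to periodic Gibbs states as Hadas and Peled did on the square lattice [10]. We derive the triangular version that is needed. The low threshold comes from reducing domain walls to walks on an oriented lattice, an idea used for the hard-core gas in [11].

Section 2 finds the stationary states of the procedures. Section 3 proves the ordering of the triangular lattice for both the correct and the incorrect weights. Section 4 treats Kawasaki dynamics at low temperature. No simulations are used.

## 2. Monte Carlo Procedures and their Stationary States

Consider a connected graph of $N\ge4$ sites with

$$H=J\sum_{\langle i,j\rangle}m_im_j,\qquad m_i\in\{-S,\dots,S\},\qquad \beta=1/k_BT<\infty .$$

A spin is *saturated* if $m=\pm S$ and *intermediate* otherwise. A Glauber step picks a site at random and proposes $m\to m\pm1$. A Kawasaki step picks a bond at random and proposes $(m,m')\to(m\pm1,m'\mp1)$. The proposal is accepted with probability $\min(1,e^{-\beta\Delta H})$. The two procedures of [1] are as follows.

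- **A** chooses uniformly among the $D$ proposals that keep the spins in range, and does nothing if $D=0$.
- **B** chooses each sign with probability $\frac12$ and rejects a proposal that is out of range.

Here $D=2$ if all the spins being updated are intermediate, and $D\le1$ otherwise.

Glauber moves connect all configurations. Kawasaki moves connect all those of a given magnetisation: regard a site as $2S$ slots of which $m+S$ are filled, and note that exchanges of slots between neighbouring sites generate all permutations. The stationary state is therefore unique, once the magnetisation is fixed in the Kawasaki case.

Define

$$\pi(m)\propto e^{-\beta H}\prod_iw(m_i),\qquad w(\pm S)=1,\qquad w(m)=w_0\ \text{ for }|m|<S. \tag{1}$$

Procedure **B** has symmetric proposals, so it samples the Boltzmann distribution $w_0=1$.

**Result 1.** *At every temperature procedure **A** behaves as follows.*

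1. *With Glauber dynamics it samples (1) with $w_0=2$.*
2. *With Kawasaki dynamics and $S=1$ it samples (1) with $w_0=\sqrt2$, at fixed magnetisation.*
3. *With Kawasaki dynamics and $S\ge3/2$, at zero magnetisation, it satisfies detailed balance for no distribution.*

Detailed balance says that $\pi e^{\beta H}/D$ is the same before and after each move. For Glauber dynamics this holds with $w(m)=D$, which proves the first statement.

For Kawasaki dynamics with $S=1$, the moves $(\pm1,0)\leftrightarrow(0,\pm1)$ change neither $D$ nor the product of the weights. The remaining moves are $(0,0)\leftrightarrow(\pm1,\mp1)$, and they balance when $w_0^2/2=1$. This proves the second statement.

For $S\ge3/2$, consider the following cycle of moves on a path of three sites:

$$(-S,S,1-S)\to(1-S,S-1,1-S)\to(1-S,S-2,2-S)\to(-S,S-1,2-S)\to(-S,S,1-S).$$

The remaining spins can be chosen to make the magnetisation zero whenever that value is possible. The factors $1/D$ are $1,\frac12,\frac12,\frac12$ for these moves and $\frac12,\frac12,1,1$ for their reverses. The products of the acceptance probabilities agree, because the energy changes sum to zero. The cycle is therefore twice as likely backwards as forwards, which excludes detailed balance. ∎

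For $S=1$, on the square lattice or any other, procedure **A** thus adds a single-ion term $\Delta\sum_i m_i^2$ to $H$. Its strength is $\Delta=k_BT\ln2$ for Glauber dynamics and half of this for Kawasaki dynamics.

The Kawasaki formula given in [1] for general spin, $p_m/p_{\pm S}=\sqrt2$, assumes independent spins at $\beta=0$. For $S\ge3/2$ no such state with all $p_m>0$ is stationary. Indeed, stationarity would read $\sum_{\langle i,j\rangle}F(m_i,m_j)=0$, where the symmetric function $F$ is the net flow into a state of one bond divided by its probability. Configurations that are constant, or constant except at one site, force $F=0$. The moves of one bond form a birth-and-death chain, so $F=0$ implies detailed balance, which the cycle excludes.

Even as an approximation, independence gives a different formula. Put $p=p_{\pm S}$. An intermediate spin then moves each way with probability $\frac12$, and a saturated spin moves with probability $1-p$. Hence $p_m=2p(1-p)$, and normalisation gives

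$$p=\frac1{2S+\sqrt{(2S-1)^2+1}} .$$

This agrees with [1] at $S=1$, but the ratio $p_m/p$ tends to 2 at large $S$.

## 3. Results for antiferromagnetically coupled spins on a triangular lattice

Take $J>0$ and the weights (1) with $w_0=1$ or $2$. The total weight of a free spin is

$$q=\sum_mw(m)=\begin{cases}2S+1&\text{for the true model (procedure B)},\\ 4S&\text{for procedure A with Glauber dynamics}.\end{cases}$$

By a *phase* we mean an infinite-volume Gibbs state that is invariant and ergodic under the translations preserving the three sublattices. Phases exist, and every Gibbs state with this invariance is a mixture of them [12]. This includes all limits of periodic boundary conditions.

**Result 2.** *Let $0<k_BT\le J/200$.*

1. *If $q\ge13$, no phase is invariant under reversal of all the spins.*
2. *If $q\ge17$, put*
$$\delta=\frac{15.1}{(q-13)^2}+10^{26}e^{-\beta J/2}<0.95 .$$
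*Every phase has two sublattices $X,Z$ such that each triangle has $m_X=S$ and $m_Z=-S$ with probability at least $1-\delta$, and*
$$\langle m_X\rangle-\langle m_Z\rangle\ge2S(1-\delta).$$
*There are at least six phases.*

At high temperature the Gibbs state is unique [12] and hence symmetric, so the first statement establishes a phase transition. We have not tried to optimise the temperature range. The proof occupies the rest of this section.

### The weight of a triangle

Each elementary triangle has spins $m_1,m_2,m_3$, one on each sublattice. Up to a constant, $H=\frac J2\sum_tE_t$, summed over triangles, where

$$E=m_1m_2+m_2m_3+m_3m_1+S^2=\frac{\prod_i(S+m_i)+\prod_i(S-m_i)}{2S}.$$

Since also $E=(m_1+m_3)(m_2+m_3)+(S-m_3)(S+m_3)$, it is a non-negative integer. It vanishes exactly when the triangle contains both $+S$ and $-S$. Otherwise we call the triangle *excited*. The weight (1) is the product over triangles of

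$$g=[w(m_1)w(m_2)w(m_3)]^{1/6}e^{-\beta JE/2}.$$

At most $(4n+1)^3$ triples have $E=n\ge1$. This is clear if $S\le2n$. If $S>2n$, reverse and permute the spins so that $m_1,m_2\ge0$. Then $m_3>-S$ would give $E\ge S/2>n$. So $m_3=-S$ and $n=(S-m_1)(S-m_2)$, which leaves at most $12n$ triples. Consequently

$$\sum_{\text{excited triples}}g\le\sqrt2\sum_{n\ge1}(4n+1)^3e^{-\beta Jn/2}\le\kappa:=180\,e^{-\beta J/2}<10^{-41}. \tag{2}$$

Let $\zeta$ be the partition function per triangle in the thermodynamic limit. Fixing two sublattices at $+S$ and $-S$ leaves one free spin for every six triangles, so

$$\zeta\ge q^{1/6}. \tag{3}$$

### The probability of a prescribed pattern

We claim that in any phase, for any finite set $U$ of triangles and any prescribed triples $\sigma_t$,

$$P(\text{every }t\in U\text{ carries }\sigma_t)\le\prod_{t\in U}\frac{g(\sigma_t)}{\zeta}. \tag{4}$$

A *label* is either the function $g/\zeta$ or the indicator function of one triple. Place a word $\alpha=\alpha_1\dots\alpha_n$ of labels on a strip of $n$ consecutive triangles between two adjacent lattice lines. The product of the labels is a non-negative matrix $K$, with rows indexed by the spins on one line and columns by those on the other. Let $\|\alpha\|$ be its largest operator norm over all placements of the strip, and put $d=2S+1$. This norm has three properties.

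(a) $\|\alpha\alpha'\|\le\|\alpha\|\,\|\alpha'\|$. The matrix of the joined strip is a submatrix of the tensor product of the two matrices.

(b) $\|\alpha\|^2\le d\,\|\alpha^{(2)}\|$, where $\alpha^{(2)}=\alpha_1\alpha_1\dots\alpha_n\alpha_n$.

To see this, draw the strip horizontally and reflect it repeatedly in its bounding lines to make a column of $2r$ rows. These reflections preserve the sublattices. The partition function of the column is therefore the sum of the entries of $(KK^T)^r$, which is at least $\|K\|^{2r}$.

The two copies of triangle $j$ on either side of a horizontal bond form a lozenge. Lozenges $1,\dots,n$, each one row above the last, form an oblique strip carrying $\alpha^{(2)}$. Apart from end pieces of size independent of $r$, the column is a stack of $r-O(n)$ such strips. Each side of an oblique strip has $n+1$ sites, and consecutive strips share $n$ of them. Summing over the two unshared sites inserts the identity tensored with a $d\times d$ matrix of ones, which has norm $d$. The partition function is thus at most $C(d\|\alpha^{(2)}\|)^{r-O(n)}$, with $C$ independent of $r$. Taking $r$-th roots and letting $r\to\infty$ gives (b).

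(c) For a single label $f$ repeated $n$ times, $\limsup_n\|f^n\|^{1/n}\le1$. For an indicator the norm is 1. For $g/\zeta$ take the column above with $r=n$. Its partition function is $e^{o(n^2)}$ by the definition of $\zeta$, and it bounds $\|K\|^{2n}$.

Applying (b) $k$ times and then (a) gives

$$\frac{\|\alpha\|}{d}\le\Big(\frac1d\prod_j\|\alpha_j^{2^k}\|\Big)^{2^{-k}}.$$

Letting $k\to\infty$ and using (c), we find $\|\alpha\|\le d$ for every word. A rhombus of side $\ell$ consists of $\ell$ strips, so with any labels its partition function is at most $d^{2\ell+1}$.

In a Gibbs state, the spins outside the rhombus change the probabilities inside by a factor of at most $e^{O(\ell)}$. The partition function of the rhombus with $g$ on every triangle is $\zeta^{2\ell^2}e^{o(\ell^2)}$. Put indicator labels on the prescribed triangles and $g/\zeta$ on the others. It follows that (4) holds with an extra factor $e^{o(\ell^2)}$, uniformly over all patterns in the rhombus.

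To remove this factor, let $P$ and $Q$ be the left and right sides of (4) for a fixed pattern. The rhombus contains $n_\ell\asymp\ell^2$ sublattice-preserving translates of $U$. Let $\xi$ be the number on which the pattern occurs, so that $\langle\xi\rangle=n_\ell P$. Each translate shares a triangle with at most $|U|^2$ translates. There are therefore at least $(\xi-r|U|^2)_+^r$ ordered $r$-tuples of disjoint occurrences. Applying the uniform bound to each tuple and using Jensen's inequality,

$$(n_\ell P-r|U|^2)_+^r\le n_\ell^r\,Q^r e^{o(\ell^2)} .$$

Take $r=\lfloor\eta n_\ell\rfloor$ and let $\ell\to\infty$. This gives $P\le Q+\eta|U|^2$ for every $\eta>0$, which proves (4).

### Domain walls

Write $a,b,c$ for sites of sublattices 1, 2, 3. The first two sublattices form a honeycomb lattice. The third forms its dual triangular lattice, whose faces contain $a$ sites and $b$ sites alternately. For a honeycomb site $i$ put

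$$u_i=\sum_{\text{bonds }ab\ni i}(m_a-m_b).$$

Define $\tau_i=\operatorname{sign}u_i$. If $u_i=0$ use $\operatorname{sign}m_i$, and if this also vanishes use an independent fair coin. Reversing all spins and coins reverses $\tau$.

A dual edge is a *wall* if it crosses a bond with $\tau_a\ne\tau_b$. We orient it with $\tau=+1$ on its left. A site $c$ is *hot* if one of its six triangles is excited, and *cold* otherwise.

If a wall $cc'$ crosses $ab$ and both its ends are cold, then for some sign $s$

$$m_a=m_b=sS,\qquad m_c=m_{c'}=-sS,\qquad\tau_a=s. \tag{5}$$

To prove this, note that $m_a-m_b$ cannot be positive on one bond of the hexagon round a cold site and negative on the next. The shared spin would lie strictly between the other two, so it would be intermediate. The two unexcited triangles would then force both of the other spins to equal minus the central spin, a contradiction.

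Every honeycomb bond at $a$ or $b$ lies on the hexagon round $c$ or $c'$. So if $m_a\ne m_b$, both $u_a$ and $u_b$ have the sign of $m_a-m_b$, and there is no wall. Hence $m_a=m_b$, and the spin values in (5) follow because $abc$ and $abc'$ are unexcited. Finally $su_a\ge0$, which gives $\tau_a=s$.

Along a wall path through cold sites $s$ is constant, since it is fixed by $m_c$. Sublattice 1 is then always on the left or always on the right. *Such a path uses only three directions, at $120^\circ$ to each other.* Each of its edges prescribes two triangles with $g=1$, and different edges prescribe different triangles. By (3) and (4), each edge costs a factor of at most $q^{-1/3}$.

### The number of walks

Let $c_n$ count the $n$-step self-avoiding walks from a given site that use three such directions. Describe a walk by its turns: forward (F), left (L) or right (R). The sequences LL, LFLFL and FLFLF and their mirror images close loops, so they cannot occur.

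Classify a sequence of turns by its longest ending that appears in the first column below, or is the mirror image of such an entry. Mirror images are given the same weight $v$.

| Ending | Possible next endings | $v$ | Sum of $v$ over next endings |
|---|---|---|---|
| F | F, FL, FR | 149 | 349 |
| L | LF, R | 109 | 255 |
| FL | FLF, R | 100 | 235 |
| LF | F, LFL, FR | 146 | 341 |
| FLF | F, FLFL, FR | 126 | 296 |
| LFL | LFLF, R | 92 | 215 |
| FLFL | R | 47 | 109 |
| LFLF | F, FR | 106 | 249 |

In each row the last entry is at most $\lambda v$ with $\lambda=2.35$, and the number of next endings is at most $v/42$. By induction, an ending has at most $\lambda^{j-1}v/42$ continuations by $j\ge1$ turns. There are three first steps and the first turn is F, L or R. So $c_n\le3(149+2\cdot109)\lambda^{n-3}/42$ for $n\ge3$. Together with $c_1=3$ and $c_2=9$ this gives

$$c_n\le2.02\,\lambda^n,\qquad\lambda^3=12.977875<13. \tag{6}$$

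### Breaking of the reversal symmetry

Let $q\ge13$ and $\theta=1.0002$, so that $\theta\lambda q^{-1/3}<0.9997$. Let $P_n$ be the expected number of oriented self-avoiding wall paths of $n$ edges from a given site. We bound $\sum_n\theta^nP_n$.

A path with $j$ hot sites splits into these sites and $j+1$ runs of cold sites, some possibly empty. Summing over its shape and its sign $s$, each run contributes at most

$$G=2+2\sum_{n\ge1}c_n(\theta q^{-1/3})^n<1.4\times10^4 .$$

A hot site has at most two path edges, each with six possible directions, and one of its six triangles is excited. By (2) it contributes at most $h=(6\theta)^2\,6\kappa<217\kappa$.

Every triangle has exactly one site on sublattice 3. The triangles prescribed for different runs and hot sites are therefore distinct, and (4) allows these factors to be multiplied. Paths with no hot site contribute at most $G$ to $\sum_n\theta^nP_n$. The others contribute at most

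$$\sum_{j\ge1}G^{j+1}h^j<9\times10^{10}\kappa .$$

A simple oriented wall cycle of length $n$ contains a path of $n-1$ edges through all its sites. If it encloses a given site, that path starts within $n/2$ dual spacings of it, which allows at most $2n^2$ starting points. Also $\sum_n2n^2\theta^{1-n}<5.1\times10^{11}$. The expected number of cycles round a given site is therefore finite, and

$$\langle\text{number of these cycles that contain a hot site}\rangle<5\times10^{22}\kappa. \tag{7}$$

Since $P_n\to0$, almost surely only finitely many sites can be reached from any site along oriented walls. Each site has as many incoming walls as outgoing ones. A finite set with no outgoing wall therefore has no incoming wall. Hence every connected component of the walls is finite, and it splits into simple oriented cycles.

Let $\Omega_i$ be the total anticlockwise winding number of the walls about the honeycomb site $i$. It is almost surely a finite sum. Crossing a wall from right to left raises $\Omega$ by 1 and $\tau$ by 2. Thus

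$$\nu=\tau_i-2\Omega_i \tag{8}$$

is an odd integer that does not depend on $i$, and it is invariant under the translations that preserve the sublattices.

A phase remains ergodic when independent coins are added, so $\nu$ is almost surely constant. Reversing all spins and coins changes $\nu$ to $-\nu$, and $\nu\neq0$. The phase is therefore not invariant under reversal. This proves the first part of Result 2.

### The number of polygons

For the second part we need a sharper count of the cycles whose sites are all cold. Such a cycle has $k$ steps in each of its three directions, and the faces lining its inside all belong to one sublattice. Let $A_k$ be the number of these polygons that are lined by sublattice 1 and enclose a given $b$ site. By symmetry the count is the same with sublattices 1 and 2 exchanged.

First we bound the area. Call the directions $x,y,z$. Put $\chi=1$ on the ordered pairs $xy,yz,zx$, $\chi=-1$ on their reverses and $\chi=0$ on equal letters. A polygon with steps $e_1,\dots,e_{3k}$ encloses $|\sum_{i<j}\chi(e_i,e_j)|$ faces. For each of the $k^3$ choices of one step in each direction, the three terms sum to $\pm1$. Each pair of unequal steps belongs to $k$ choices. So the area is at most $k^2$.

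Counting the edges of the enclosed faces shows that there are $k$ more $a$ sites than $b$ sites inside. Hence at most $k(k-1)/2$ of the enclosed sites are $b$ sites.

Let $W_k$ be the number of words in $x,y,z$ that describe simple closed walks of length $3k$. Half of them run anticlockwise, and each polygon has $3k$ starting points. Therefore

$$A_k\le\frac{k(k-1)}2\cdot\frac{W_k}{6k}=\frac{(k-1)W_k}{12}.$$

In particular $A_1=0$. Also $A_2=1$, since the polygon must then consist of the face of $b$ and its three neighbours.

For $k\ge3$, the first $3k-7$ steps determine how often each letter occurs among the last seven. These seven contain no three consecutive distinct letters. We show that at most 35 such words have any given letter counts.

- With at most two letters there are at most $\binom73=35$.
- With counts $(i,j,1)$ and $i,j\ge1$, all letters within two places of the single letter must be equal. The number of words is
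$$2\left[\tbinom4i+\tbinom4j\right]+2\left[\tbinom3i+\tbinom3j\right]+3\left[\tbinom2i+\tbinom2j\right].$$
This is 20, 23 and 20 for $(5,1,1)$, $(4,2,1)$ and $(3,3,1)$.
- The remaining case is $(3,2,2)$. The numbers of allowed words ending in two equal and two unequal letters evolve as $(e,u)\to(e+u,2e+u)$, starting from $(3,6)$ at length two. This gives 717 words of length seven, of which 381 use at most two letters. So the number is $(717-381-3\cdot20-6\cdot23-3\cdot20)/3=26$.

Thus $W_k\le35c_{3k-7}$. By (6), $A_k\le\frac{70.7}{12}(k-1)\lambda^{3k-7}$, and this also holds for $k=1,2$. Summing the series for $q>13$,

$$\varepsilon:=\sum_kA_kq^{-k}\le\frac{70.7}{12\lambda\,(q-\lambda^3)^2}<\frac{2.51}{(q-13)^2}. \tag{9}$$

### The sublattice magnetisations

Suppose that $\nu>0$, and consider a bond with $m_a<m_b$. Except on an event of probability at most $12\kappa$, both adjacent $c$ sites are cold. The proof of (5) then gives $\tau_a=\tau_b=-1$. By (8), a clockwise wall cycle encloses $b$. It also encloses $a$, because no wall crosses $ab$.

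If this cycle is cold, its shape and clockwise orientation determine $s$. A given polygon of length $3k$ then has probability at most $q^{-k}$. Polygons lined by sublattice 1 that enclose $b$ contribute at most $\varepsilon$, and so do those lined by sublattice 2 that enclose $a$. Adding (7),

$$P(m_a<m_b)\le2\varepsilon+10^{23}\kappa .$$

If $\nu<0$, the same bound holds for $P(m_a>m_b)$.

The argument applies to each of the three pairs of sublattices. Each pair thus has a weak inequality between its spins that fails with at most this probability. For any triangle, the three failure probabilities and the probability of being excited sum to at most

$$6\varepsilon+4\times10^{23}\kappa\le\delta<1 .$$

The three inequalities cannot be cyclic, because together they would force three equal spins, and such a triangle is excited. So they read $m_X\ge m_Y\ge m_Z$ for some ordering of the sublattices. An unexcited triangle that obeys them has $m_X=S$ and $m_Z=-S$.

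For any three spins,

$$m_X-m_Z=(\max m-\min m)-(m_Y-m_X)_+-(m_Z-m_Y)_+-(m_Z-m_X)_+ .$$

The first term is non-negative, and it equals $2S$ unless the triangle is excited. Each of the other three is at most $2S$ and vanishes unless its inequality fails. Averaging gives $\langle m_X\rangle-\langle m_Z\rangle\ge2S(1-\delta)$.

Finally, lattice symmetries permute the sublattices in all six ways, and spin reversal changes the sign of their magnetisations. A triple of magnetisations that are not all equal has at least six images under these operations. This completes the proof of Result 2. ∎

The bounds in the second part pass to any limit of these phases as $T\to0$ with $X$ and $Z$ fixed. They therefore also give ordered ground states for $S\ge8$.

At $T=0$ the error of procedure **A** has a simple form. In the true model, a ground-state pattern of positive saturated, negative saturated and intermediate spins has weight $2S-1$ for each intermediate spin [8]. By Result 1, procedure **A** with Glauber dynamics doubles this weight. As $T\to0$ it therefore samples exactly the patterns of the true model with spin

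$$S'=2S-\tfrac12 .$$

If the numerical threshold $5/2<S\le3$ of [8] is accepted, procedure **A** produces ground-state order at $S=2$ and $S=5/2$ where the true model has none.

## 4. Results for Kawasaki dynamics on a triangular lattice

Kawasaki dynamics was seen to freeze at low temperature in [1]. For $S=3$, Bentham et al. [13] found more robust order with Kawasaki than with Glauber dynamics, and observed that most moves out of the ordered state cost energy. That observation extends to conservation laws on the whole set of ground states. Take periodic boundary conditions with sides divisible by three, so that the ground states are the configurations with no excited triangle.

**Result 3.** *For $S\ge1$ and either procedure, Kawasaki moves between ground states conserve the number of spins with each value $m$. For $S\ge3/2$ they also conserve the sign of every individual spin. Starting from a ground state, the probability that any of these conserved quantities changes within $t$ attempted moves is at most $te^{-\beta J}$.*

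In a ground state every bond has a saturated end. Consider a move $(m,m')\to(m+1,m'-1)$ between two ground states. Before the move we need $m=-S$ or $m'=S$. After it we need $m+1=S$ or $m'-1=-S$. For $S\ge1$ the only possibilities are

$$(-S,1-S)\to(1-S,-S),\qquad(S-1,S)\to(S,S-1).$$

Both exchange two values, and for $S\ge3/2$ these values have the same sign.

Any other move leaves the set of ground states. Its energy cost is $J(h_i-h_j-1)$, where $h_i$ is the sum of the six spins next to site $i$ and is an integer. The cost is therefore at least $J$, and the move is accepted with probability at most $e^{-\beta J}$. ∎

In particular, every ground state with all spins saturated is completely frozen at $T=0$. Glauber dynamics can pass from sublattice values $(S,-S,m)$ through $(S,-S,S)$ to $(m',-S,S)$ at no cost, and so connects all six ordered patterns. On a fixed lattice at low temperature, sublattice order that persists under Kawasaki dynamics is therefore not by itself evidence of equilibrium order.

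## Conclusions

With Glauber dynamics, and with Kawasaki dynamics for $S=1$, the incorrect procedure multiplies the weight of each intermediate spin by a constant at every temperature. With Kawasaki dynamics and larger spin it gives a non-equilibrium steady state, whose exact form we have not found.

The triangular antiferromagnet has a phase transition at non-zero temperature for $S\ge6$, and at least six magnetically ordered phases for $S\ge8$. The range between the numerical threshold near $S=3$ and these values remains unproved. The freezing of Kawasaki dynamics on this lattice follows from conservation laws that hold whether or not the equilibrium state is ordered.
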